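# Extreme multistability: Exact robustness to unknown mismatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two oscillators can be coupled so that some of their variables synchronize while the others settle at a constant distance, which selects one of a continuum of attractors. Earlier designs of this extreme multistability need identical oscillators or controllers that contain the exact value of the mismatch. We construct one coupling that works for every mismatch below a given, arbitrarily large bound. The mismatch may be nonlinear, time dependent and present in every equation. The coupling has no auxiliary variables and is smooth except on the synchronization manifolds, which trajectories approach but never reach. We prove that a conserved quantity emerges, that it depends continuously on the initial state, and that every attractor of the reduced dynamics is realized. We also prove that the singularity is necessary: with locally Lipschitz controllers, almost every constant mismatch destroys the continuum.

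> **A system with a continuum of attractors has a neutral direction, along which small errors in its equations usually accumulate. Two slightly detuned circuits therefore wander from one attractor to the next. We show that the coupling can stop this drift without any knowledge of its cause. Trajectories are guided toward synchrony along corridors of infinite length. On the way they are confined between barriers that become ever closer, so that the total drift is finite while every final distance remains possible.**

## I. INTRODUCTION

Coexisting attractors occur in physical, chemical and biological systems [1]. Sun, Scott and Showalter [2] found that two suitably coupled oscillators can have infinitely many, a situation known as extreme multistability (EM). Ngonghala *et al.* [3] identified its two ingredients. All but one pair of variables synchronize, and the distance within the last pair tends to a constant $C$ set by the initial state. Each value of this emergent conserved quantity labels a synchronization manifold with its own dynamics. The attractors are *relative* attractors [4]: they attract nearby states with the same $C$, and their basins have zero volume.

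Hens *et al.* [5] gave a systematic design of such couplings. Hens, Dana and Feudel [4] extended it from complete synchronization (CS) to antisynchronization (AS), mixed synchronization (MS) and rescaled amplitudes. Later schemes allow several constant distances [6] or obtain EM from a symmetry of the coupling [7].

Mismatch is the weak point of these designs. In the experiment of Patel *et al.* [8], detuning one resistor made the circuit drift through its attractors. Reference [4] removes the drift by writing the detuning $\Delta_a$ into the controllers. If the true detuning is $\Delta$, its coupled equations give

$$\dot e_2=\Delta_a e_1+(\Delta_a-\Delta)\,y_2 ,\qquad e_i=x_i-y_i. \tag{1}$$

Here $e_1$ is meant to decay and $e_2$ to become constant. On an oscillating state this requires $\Delta=\Delta_a$ exactly.

Continuous attractors in neural networks have the same fine-tuning problem [9]. Proposed remedies add adaptive or gating variables [10,11], or replace the continuum by a discrete set of stable states [12]. Megastability [13] also gives a discrete set. Sliding-mode control [14] rejects unknown disturbances, but on a surface chosen in advance. Adding a frozen variable would produce a continuum trivially [15]. We therefore keep the setting of Ref. [4], where the controllers are additive functions of the present state. We know of no design in this setting that retains the continuum when every equation is uncertain.

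Here we give such a design, for any dimension $n\ge2$ and any number of constant distances from $1$ to $n-1$. The scaling matrix is taken from Ref. [4]. Pinning by discrete stable states [12] and progressive refinement of a quantizer [16] are known ideas. The new step is to let the synchronization error itself drive an unending refinement, in a way that no admissible mismatch can stall or complete in finite time.

Section II constructs the controllers. Section III proves that they produce EM and treats two Rössler oscillators. Section IV shows that regular controllers cannot be robust in this sense, and Sec. V discusses the results.

## II. COUPLING DESIGN AND CHOICE OF CONTROLLERS

Consider

$$\dot x=F(x)+f(t,x,y)+u_1(x,y),\qquad \dot y=G(y)+g(t,x,y)+u_2(x,y), \tag{2}$$

with $x,y\in\mathbb R^n$. The nominal models $F,G$ are smooth ($C^\infty$) and may differ. The mismatch $(f,g)$ is unknown.

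Fix an invertible matrix $\alpha$. Diagonal entries $+1$ and $-1$ select CS, AS or MS, and other values rescale the amplitudes. Split the error as

$$e=x-\alpha y=(w,p),\qquad w\in\mathbb R^m,\quad p\in\mathbb R^{n-m},\qquad r=|p| .$$

The synchronization manifolds are $M_C=\{w=C,\ p=0\}$, and their union is $\Sigma=\{p=0\}$. Reference [4] has $m=1$.

The designer knows only a smooth bound $B(x,y)\ge B_0>0$. We call the mismatch *admissible* if

$$|f-\alpha g|\le B, \tag{3}$$

and if $f$, $g$ and their first derivatives in $(x,y)$ are continuous and are bounded on bounded sets of states, uniformly in $t\ge0$.

Choose any smooth function $\phi(x,w)$, through which the conserved quantity will act on the dynamics. The controllers are

$$u_1=\phi(x,w),\qquad u_2=\alpha^{-1}\big[F(x)+\phi(x,w)-B(x,y)\,v(e)\big]-G(y), \tag{4}$$

with $v$ constructed below. In the variables $z=(x,e)$ the coupled system is

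$$\dot x=X(t,x,e),\qquad \dot e=B\,[\,v(e)+d\,], \tag{5}$$

where $X=F+\phi+f$ and $d=(f-\alpha g)/B$, so that $|d|\le1$. The *reduced equation* on $M_C$ is

$$\dot x=X\big(t,x,(C,0)\big). \tag{6}$$

**Theorem 1.** *Let $1\le m\le n-1$ and $0<\rho<1$. There is a field $v$, depending only on $n,m,\rho$, which is smooth for $p\ne0$ and satisfies $|v|\le2\sqrt{m+1}$, with the following properties. They hold for every admissible mismatch and refer to solutions of (5) that start outside $\Sigma$ at $t=0$.*

*(i) A solution never meets $\Sigma$ and exists as long as $x$ stays bounded. If it exists for all $t\ge0$, then $e(t)\to(C,0)$ for some $C\in\mathbb R^m$, faster than any exponential. Moreover, $|w_i(t)-C_i|\le2\rho$ for all $i$ and all $t\ge0$.*

*(ii) The limit $C$ is a continuous function of the initial state wherever it is defined. The initial states of the bounded solutions with any one value of $C$ form a set of Lebesgue measure zero.*

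*(iii) For every bounded solution there is a solution $\bar x$ of (6), defined for large $t$, with $x(t)-\bar x(t)\to0$. Conversely, for every $C$, every bounded solution $\bar x(t)$, $t\ge0$, of (6) is obtained in this way from initial states arbitrarily close to $(\bar x(0),(C,0))$.*

*(iv) If the mismatch is time independent and $A$ is a compact asymptotically stable invariant set of (6), then the copy of $A$ in $M_C$ attracts all sufficiently close initial states whose conserved quantity is $C$.*

The initial states in (iv) exist by (iii). We build $v$ from three ingredients.

*Corridors.* Put $r_j=\rho\,2^{-j^2}$ and $I_j=[r_{j+1},r_j]$ for $j\ge0$. Let $H(r)=0$ for $r\ge r_0$, and on $I_j$ let

$$H(r)=r_j\,\beta_j(r)\sin(\omega_j r).$$

Here $0\le\beta_j\le1$ is a nonzero smooth bump supported in the middle third of $I_j$. The length of the graph of $H$ over $I_j$ is continuous in $\omega_j$, less than one at $\omega_j=0$, and unbounded as $\omega_j\to\infty$. We choose $\omega_j$ to make this length equal to one. Note that

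$$|H|\le r_j\ \text{ for } r\le r_j,\qquad H=0\ \text{ for } |r-r_j|\le r_j/6 . \tag{7}$$

Set $\xi_1=w_1-H(r)$ and $\xi_i=w_i$ for $2\le i\le m$. In the $(w_1,r)$ plane the curves $\xi_1=\text{const}$ have unit tangent and normal

$$\tau=\frac{(-H',-1)}{N},\qquad \nu=\frac{(1,-H')}{N},\qquad N=\sqrt{1+H'^2}, \tag{8}$$

and $\nabla\xi_1=N\nu$.

*Barriers.* Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Given wavenumbers $q_j$, put $S(\xi,r)=\sin(q_0\xi)$ for $r\ge r_1$. For $r\in I_j$, $j\ge1$, put

$$S(\xi,r)=(1-\chi_j)\sin(q_{j-1}\xi)+\chi_j\sin(q_j\xi),\qquad \chi_j=\chi\big(q_j(r_j-r)\big). \tag{9}$$

The field is

$$(v_{w_1},v_r)=2\tau-2S(\xi_1,r)\,\nu,\qquad v_{w_i}=-2S(\xi_i,r)\quad(i\ge2),\qquad v_p=v_r\,\frac pr . \tag{10}$$

It satisfies $|v|^2\le4(m+1)$.

*Wavenumbers.* We choose them successively so that

$$q_j\ge\frac{20}{r_j},\qquad q_j\ge80\max_{I_j}|H''|,\qquad q_j\ge2q_{j-1},\qquad q_j\ge\exp\big[j^2(1+D_j)\big], \tag{11}$$

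where $D_j=\sup_{r\ge r_j}|\operatorname{div}v|$. The last two conditions are omitted for $j=0$. The choice is not circular: on $r\ge r_j$ the field involves only $q_0,\dots,q_{j-1}$ and has bounded derivatives. The first condition makes the pieces of (9) join smoothly, so $v$ is smooth for $r>0$.

**Lemma.** *Let $de/ds=v(e)+d(s)$, where $d$ is measurable, $|d|\le1$ and $r(0)>0$. The solution exists with $r>0$ for all $s\ge0$ and tends to a point $(C,0)$. Furthermore:*

*(a) We have $-3\le dr/ds\le-1$ whenever $r\ge r_0$ or $|r-r_j|\le r_j/6$ for some $j$.*

*(b) From any state with $r\in I_j$, the level $r_{j+1}$ is reached within time $2$. From the level $r_j$ this takes at least $2/7$.*

*(c) If $r(s)\le r_j$, then $|\xi_i(s)-C_i|\le20/q_j$ and $|w_i(s)-C_i|\le2r_j$. For $j=0$ these bounds hold at all times.*

*Proof.* The pair $(d_{w_1},d_r)$, with $d_r=d_p\cdot p/r$, has norm at most one. The products $d\cdot\tau$ and $d\cdot\nu$ refer to this pair.

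In the regions listed in (a), $H'=0$ and so $dr/ds=-2+d_r$. This proves (a). Every level in these regions can therefore be crossed only downward. We call the time interval spent in $I_j$ *stage* $j$, and include the time with $r>r_0$ in stage $0$.

Next we bound the drift within one stage. By (8) and (10),

$$\frac{d\xi_1}{ds}=N\big[-2S(\xi_1,r)+d\cdot\nu\big],\qquad \frac{d\xi_i}{ds}=-2S(\xi_i,r)+d_{w_i}\quad(i\ge2). \tag{12}$$

For $j\ge1$ the switching layer $r_j-1/q_j\le r\le r_j$ has $N=1$, and by (a) it is crossed within time $1/q_j$. Each $\xi_i$ changes there by at most $3/q_j$.

In the rest of the stage, and throughout stage $0$, we have $S=\sin(q_j\xi)$. By (12), $\xi_i$ cannot pass upward through a point where this sine equals $1$, or downward through one where it equals $-1$. Both kinds of points have spacing $2\pi/q_j$. Since $3+2\pi<10$, each $\xi_i$ stays within $10/q_j$ of its value at any earlier moment of stage $j$.

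To prove (b), start at a moment with $r\in I_j$, and let $\xi^*$ be the value of $\xi_1$ at that moment. Measure progress along the corridor by

$$\Lambda=\ell(r)-(\xi_1-\xi^*)\frac{H'}{N},\qquad \ell(r)=\int_r^{r_j}N(r')\,dr' .$$

Since $\nabla\ell=(0,-N)=\tau+H'\nu$ and $(H'/N)'=H''/N^3$,

$$\frac{d\Lambda}{ds}=2+d\cdot\tau-(\xi_1-\xi^*)\frac{H''}{N^3}\frac{dr}{ds}.$$

We have $|dr/ds|\le2\sqrt2+1<4$. The last term is thus at most $40\max_{I_j}|H''|/q_j\le1/2$ in modulus, which gives

$$\tfrac12\le d\Lambda/ds\le\tfrac72 .$$

As $\Lambda$ is bounded during the stage, the stage must end. It can end only at $r_{j+1}$, where $\Lambda=1$. The initial value of $\Lambda$ lies in $[0,1]$ and is $0$ for a start at $r_j$. This proves (b).

By (b), all later stages occur and their total duration is infinite. The velocity is bounded, so the solution exists for all $s$, with $r>0$ and $r\to0$. Finally, $\sum_{k\ge j}10/q_k\le20/q_j$. Hence each $\xi_i$ converges to a limit $C_i$ and obeys the first bound in (c). The second follows from (7) and $20/q_j\le r_j$. ∎

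## III. EXTREME MULTISTABILITY: PROOF AND EXAMPLE

### A. Partial synchronization

The time change $s=\int_0^tB\,dt'$ turns the error equation in (5) into that of the lemma. If $s$ covers only a finite interval, we extend $d$ by zero. In particular, $e$ is bounded.

Suppose $x$ is bounded on a finite time interval. Then so are $y$, $B$ and $s$, and the lemma keeps $r$ away from zero. The solution can therefore be continued.

For a solution defined for all $t\ge0$ we have $s\ge B_0t$, so $e\to(C,0)$. If $r(0)\le r_j$, part (b) gives $r\le r_{j+k}\le2^{-k^2}r_j$ for $s\ge2k$. By (c),

$$|e(t)-(C,0)|\le(2\sqrt m+1)\,r_j\,2^{-\lfloor B_0t/2\rfloor^2}. \tag{13}$$

Every such solution reaches $r\le r_0$ in finite time, so (13) applies after a shift of time. Together with (c) for $j=0$, this proves (i).

### B. The conserved quantity and its basins

Take a solution defined for all $t\ge0$. Given $j$, choose $T$ with $r(T)<r_j$. Solutions from sufficiently close initial states also have $r(T)<r_j$, and their values of $w(T)$ differ from the given one by less than $r_j$. By (c), their limits $C_i$ differ from the given ones by at most $5r_j$. Thus $C$ is continuous.

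Now fix $C$ and a positive integer $R$. Let $E$ be the set of initial states with $r(0)\ge1/R$ whose solutions satisfy $|z(t)|\le R$ for all $t\ge0$ and have limit $C$. This set is closed, and it suffices to show that $\operatorname{vol}E=0$. Below, $K$ is a sufficiently large constant independent of $j$.

For large $j$ consider

$$Z_j=\big\{|z|\le R,\ \ r_j\le r\le r_j+1/q_j,\ \ |w_1-C_1|\le23/q_j\big\},\qquad \operatorname{vol}Z_j\le K/q_j^2 .$$

By (a), a solution from $E$ crosses the shell $r_j\le r\le r_j+1/q_j$ in an $s$-time between $1/(3q_j)$ and $1/q_j$. In the shell, $w_1=\xi_1$ and $|dw_1/ds|\le3$. On leaving it, $|w_1-C_1|\le20/q_j$. The whole crossing therefore lies in $Z_j$. In the original time it lasts at least $1/(Kq_j)$, and by (b) it ends before $t=Kj$.

Let $E_t$ be the set of points of $E$ whose solutions are in $Z_j$ at time $t$. These solutions have $r\ge r_j$ up to time $t$. Along them the divergence of (5) is at most $K(1+D_j)$ in modulus. Liouville's formula gives

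$$\operatorname{vol}E_t\le\exp[K(1+D_j)t]\,\operatorname{vol}Z_j .$$

By Fubini's theorem, $\operatorname{vol}E/(Kq_j)\le\int_0^{Kj}\operatorname{vol}E_t\,dt$. The last condition in (11) now yields

$$\operatorname{vol}E\le\frac{K^3j\,\exp[K^2j(1+D_j)]}{q_j}\le K^3j\,\exp\big[(K^2j-j^2)(1+D_j)\big].$$

The right side tends to zero as $j\to\infty$, which proves (ii).

In particular, the barriers do not reduce the outcomes to a discrete set. For $m=1$, every ball of initial states with bounded solutions leads to a whole interval of values of $C$.

### C. The attractors

Multiply $X$ by a smooth, compactly supported function of $x$ that equals one on a large ball, and call the product $\tilde X$. For $e$ in a bounded set, $\tilde X$ has a Lipschitz constant $L$ in $(x,e)$, uniformly in $t$. Let $\Phi_{t,t'}$ be the evolution map from time $t'$ to time $t$ of $\dot x=\tilde X(t,x,(C,0))$.

Suppose $\dot x=\tilde X(t,x,e(t))$, with $e$ obeying (13). The standard variation-of-constants estimate is

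$$\Big|\frac{d}{dt'}\Phi_{t,t'}\big(x(t')\big)\Big|\le L\exp[L(t'-t)]\,|e(t')-(C,0)|,\qquad t'\ge t .$$

By (13) the right side is integrable. Hence $x^*(t)=\lim_{t'\to\infty}\Phi_{t,t'}(x(t'))$ exists and solves the cut-off reduced equation. Integration gives

$$\sup_{t\ge0}|x(t)-x^*(t)|\le Kr_j,\qquad x(t)-x^*(t)\to0, \tag{14}$$

again with $K$ independent of $j$.

For a bounded solution of (5), let the ball contain the unit neighborhood of its $x$-orbit. Then $x^*$ solves (6) for large $t$. This is the first claim of (iii).

For the converse, let $\bar x$ be a bounded solution of (6) with $C=\bar C$. Let the ball contain the unit neighborhood of its orbit, and replace $X$ by $\tilde X$ in (5). All solutions of the modified system exist for all $t\ge0$. The estimate (13) and the continuity of $C$ hold as before.

Fix $p(0)$ with $|p(0)|=r_j$. On the closed unit ball about $\bar\eta=(\bar x(0),\bar C)$, define

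$$\Gamma\big(x(0),w(0)\big)=\big(x^*(0),C\big).$$

This map is continuous, because $C$ is continuous and the limit defining $x^*(0)$ is uniform. By (13) and (14), it moves each point by at most $K'r_j$, with $K'$ independent of $j$.

For large $j$, the map $\eta\mapsto\bar\eta+\eta-\Gamma(\eta)$ thus sends the closed ball of radius $K'r_j$ about $\bar\eta$ into itself. By Brouwer's theorem it has a fixed point, at which $\Gamma(\eta)=\bar\eta$. The corresponding solution has $C=\bar C$ and $x^*=\bar x$. By (14) it stays where $\tilde X=X$, so it solves (5). This proves (iii).

For (iv), let the ball contain the unit neighborhood of $A$. Take a solution with conserved quantity $C$ that starts within $r_j$ of the copy of $A$. Insert its error $e(t)$ into $\dot x=\tilde X(t,x,e(t))$, with the same $x(0)$. By (14), the resulting solution stays within $Kr_j$ of a reduced solution $x^*$ that starts within $(K+1)r_j$ of $A$. For large $j$, asymptotic stability keeps $x^*$ close to $A$ and makes it converge to $A$. The cutoff is then never active, so the original solution converges to the copy of $A$. Theorem 1 is proved. ∎

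### D. Two Rössler oscillators

Let $F=G$ be the Rössler field with nominal parameters $(0.2,\,0.2,\,5.7)$. Take $m=1$ and $\alpha=-2I$, as in the AS example of Ref. [4].

Suppose the true parameters $a,b,c$ of the first oscillator are positive and lie within $\varepsilon$ of the nominal ones. The second oscillator may deviate by any $g$ with the regularity above and $|g|\le\varepsilon(1+|y|^2)$. This allows errors in all its coefficients, offsets and bounded forcing. Condition (3) then holds with

$$B=2\varepsilon\,(2+|x|^2+|y|^2).$$

With $w=x_1+2y_1$ and $\phi=(0,\,wx_2,\,0)$, the reduced equation is

$$\dot x_1=-x_2-x_3,\qquad \dot x_2=x_1+(a+C)x_2,\qquad \dot x_3=b+x_3(x_1-c). \tag{15}$$

On $M_C$ we have $y=-\tfrac12(x_1-C,\,x_2,\,x_3)$, which is partial AS with amplitude ratio two.

By Theorem 1, all asymptotically stable equilibria, cycles and chaotic sets of the family (15) coexist as relative attractors of one coupled system. They do not depend on $g$. An error in $a$ only shifts their label $C$.

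The family always contains a continuum of attractors. For $\hat a=a+C<0$, let $\sigma$ be the positive root of $\hat a\sigma^2-c\sigma+b=0$, and put $\gamma=b/\sigma$. The equilibrium $(\hat a\sigma,-\sigma,\sigma)$ has characteristic polynomial

$$\lambda^3+(\gamma-\hat a)\lambda^2+(1+\sigma-\hat a\gamma)\lambda+(\gamma-\hat a\sigma).$$

Its coefficients are positive, and so is its Hurwitz determinant $b-\hat a-\hat a\gamma(\gamma-\hat a)$. The equilibrium is therefore asymptotically stable for every $C<-a$.

More generally, $\phi=Y-F$ places any prescribed smooth family $Y(x,C)$, perturbed only by $f$, on the manifolds $M_C$. One may even take $F=G=0$ and count the entire dynamics as mismatch. The design then needs no model of either oscillator beyond the bound $B$.

## IV. ROBUSTNESS OF EM TO MISMATCH: LIMITS OF REGULAR CONTROLLERS

The controllers (4) are singular on $\Sigma$, where the attractors lie. We now show that a robust design has to be singular on its attractors.

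**Theorem 2.** *Fix any controllers $u_1,u_2$ in (2), and let $1\le m\le n-1$.*

*(a) Suppose they are locally Lipschitz on an open set $O\subset\mathbb R^{2n}$. Consider the values $C$ for which some solution with $e\to(C,0)$ has an $\omega$-limit point in $O$. For almost every constant mismatch $(f,g)\in\mathbb R^{2n}$, these values form a null set in $\mathbb R^m$. For $m=1$ they form an at most countable set.*

*(b) Suppose they are smooth everywhere. For almost every pair of polynomial fields $f(x),g(y)$ of degree at most $2n$, every bounded solution on which $e_1$ converges tends to one of at most countably many equilibria.*

Part (b) assumes no synchronization of the other variables. Accepting approximate synchrony therefore does not help.

*Proof of (a).* We use Eilenberg's inequality (Ref. [17], 2.10.25). For a Lipschitz map $\psi$ from a compact subset $Q$ of a Euclidean space to $\mathbb R^l$, and $k\ge0$,

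$$\int^*\mathcal H^k\big(Q\cap\psi^{-1}(\eta)\big)\,d\eta\le\text{const}\cdot\mathcal H^{k+l}(Q). \tag{16}$$

Here $\mathcal H^k$ is Hausdorff measure and $\int^*$ is the upper integral.

Write the system as $(\dot x,\dot y)=V(x,y)+(f,g)$ and its error equation as $\dot e=W(x,y)+\delta$, where $\delta=f-\alpha g$. Take an $\omega$-limit point in $O$ of a solution with $e\to(C,0)$. By continuous dependence, a short piece of the orbit through this point lies in $M_C\cap O$. That piece is an equilibrium or a nondegenerate arc.

An equilibrium requires $(f,g)\in-V(\Sigma\cap O)$. This set is null, being a locally Lipschitz image of a set of dimension $n+m<2n$.

An arc must lie in $Y_\delta=\Sigma\cap O\cap\{W=-\delta\}$. Exhaust $\Sigma\cap O$ by countably many compact sets, and apply (16) with $\psi=W$, $k=m$ and $l=n$. For almost every $\delta$, and hence for almost every $(f,g)$, the set $Y_\delta$ is a countable union of compact sets of finite $\mathcal H^m$ measure.

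If $m=1$, such a set contains at most countably many disjoint arcs, and arcs in different $M_C$ are disjoint. For general $m$, apply (16) to each of these compact sets with $\psi=w$, $k=0$ and $l=m$. For almost every $C$, the set $Y_\delta\cap M_C$ is then countable and contains no arc.

*Proof of (b).* We use a transversality argument of the kind known from generic observability [18]. Let $P$ be the space of polynomial pairs $\mu=(f,g)$. Define

$$\Psi(x,y,\mu)=\big(\dot e_1,\ddot e_1,\dots,e_1^{(2n+1)}\big),$$

with derivatives taken along the solution through $(x,y)$.

Suppose $\dot x\neq0$ at $(x_0,y_0)$, and choose a linear form $l$ with $l(\dot x)=1$. Add $\lambda_k\,[l(x-x_0)]^k$ to the first component of $f$, where $0\le k\le2n$. This leaves the derivatives of $e_1$ of order at most $k$ unchanged, and changes the next one by $k!\,\lambda_k$. The derivative of $\Psi$ with respect to $(\lambda_0,\dots,\lambda_{2n})$ is thus triangular and invertible. If instead $\dot y\ne0$, we perturb the first component of $\alpha g$ in the same way.

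So $\Psi$ is a submersion on the open subset of $\mathbb R^{2n}\times P$ where $(\dot x,\dot y)\ne0$. Its zeros there form a manifold of dimension $\dim P-1$, whose projection to $P$ is null. For almost every $\mu$, therefore, $\Psi$ vanishes only at equilibria.

By Sard's theorem applied to the constant terms of $\mu$, all equilibria are also nondegenerate, hence isolated, for almost every $\mu$. Now take a bounded solution on which $e_1$ converges. Its $\omega$-limit set is connected and invariant, and $e_1$ is constant on it. Hence $\Psi=0$ there, and the set is a single equilibrium. ∎

## V. DISCUSSION

The robustness found in Ref. [4] means that each known mismatch has a coupling that produces EM. Theorem 1 gives one coupling for all admissible mismatches. It retains partial CS, AS and MS, amplitude scaling, the emergent conserved quantity and basins of zero volume. The singular term $Bv$ exceeds the mismatch bound by a factor of at most $2\sqrt{m+1}$. By Theorem 2, no locally Lipschitz coupling can do this, even for arbitrarily small constant offsets.

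Reference [4] asks how the design affects the dependence of the conserved quantity on the initial state. For the present design, each $C_i$ lies within the prescribed tolerance $2\rho$ of the initial distance $w_i(0)$. A synchronization manifold can therefore be selected to that accuracy without knowing the mismatch.

The construction assumes that the state is measured exactly. Its wavenumbers grow very quickly, so a circuit could implement only the first stages. Their barriers bound the drift, but the exact continuum relies on the whole sequence. We have also not shown that $C$ is differentiable or that the basins are smooth hypersurfaces. Whether this can be achieved for all smooth, time-independent mismatches remains open.
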